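\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cpn}{\mathbb{P}^{N}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\dl}{\partial}
\newcommand{\dlb}{\overline{\partial}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gaussian integrals and stable pairs]{Gaussian Integrals, Stable Pairs,
and a short proof of Paul's criterion for the Mabuchi Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

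\begin{abstract}
S.~T.~Paul proved that asymptotic stability of a polarized manifold is
equivalent to properness of its Mabuchi energy, and asymptotic semistability
to a lower bound. We give a short proof. The Mahler measures of the resultant
and the hyperdiscriminant are Gaussian integrals, and the heat equation
computes their first variations. One Jacobian then identifies these
variations with the volume form and the scalar curvature.
\end{abstract}
\maketitle

\section{Statement of the Main Result}

Let $P\neq0$ be a homogeneous polynomial on a Hermitian vector space. Its
\emph{Mahler measure} $\|P\|_0$ is defined by taking $\log\|P\|_0$ to be the
mean of $\log|P|$ over the unit sphere. In particular $\|P^j\|_0=\|P\|_0^j$.

Let $(X,L)$ be a connected polarized manifold of dimension $n\geq1$. Fix a
Hermitian metric $h$ on $L$ with positive curvature $\om\in c_1(L)$, and put
$V=\int_X\om^n$. For large $k$, an $L^2$ orthonormal basis of $H^0(X,L^k)$
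embeds $X$ in $\cpn$ with degree $d=Vk^n$. The \emph{resultant} $R$ and the
\emph{hyperdiscriminant} $\Delta$ of this embedding, recalled in Section 3,
are polynomials in a matrix $A$ with $N+1$ columns. We scale them so that
$\|R\|_0=\|\Delta\|_0=1$. The group $G=SL(N+1,\C)$ acts by
$(\sigma\cdot P)(A)=P(A\sigma)$.

Let $I$ be the identity matrix, on which $G$ acts by left multiplication, and
let $q=\deg R\,\deg\Delta$. Following \cite{paul2021}, consider the pairs
\begin{align*}
(v,w)&=\big(R^{\deg\Delta},\ \Delta^{\deg R}\big),\\
(v_m,w_m)&=\big(I^{\otimes q}\otimes R^{(km-1)\deg\Delta},\
\Delta^{km\deg R}\big),\qquad m\in\mathbb{Z}_{>0}.
\end{align*}
Set $\|\sigma\cdot(I^{\otimes q}\otimes P)\|_0=\|\sigma\|^q\|\sigma\cdot P\|_0$,
where $\|\sigma\|^2=\operatorname{tr}(\sigma\sigma^*)$. The Mahler distance
between the closures of the orbits of $[(v,w)]$ and $[(v,0)]$ is defined by
\[
\log\tan\dist_0(\overline{\mathcal O}_{(v,w)},\overline{\mathcal O}_{v})
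=\inf_{\sigma\in G}\log\frac{\|\sigma\cdot w\|_0}{\|\sigma\cdot v\|_0},
\]
and in the same way for $(v_m,w_m)$.

\begin{definition}[\cite{paul2021}]\label{def}
$(X,L)$ is \textbf{asymptotically semistable} if, for some $C$ and all large
$k$,
\[
\log\tan\dist_0(\overline{\mathcal O}_{(v,w)},\overline{\mathcal O}_{v})
\geq-Ck^{2n}.
\]
It is \textbf{asymptotically stable} if, for some $m$ and $C$ and all large
$k$,
\[
\log\tan\dist_0(\overline{\mathcal O}_{(v_m,w_m)},\overline{\mathcal O}_{v_m})
\geq-Ck^{2n+1}.
\]
\end{definition}

These conditions are also written in \cite{paul2021} as
$\dist_0\succsim e^{-Cd^2}$ and $\dist_0\succsim e^{-Ck^{2n+1}}$. The two
forms are equivalent, since $\theta\leq\tan\theta\leq2\theta$ on $[0,\pi/4]$.

Let $\nu$ and $J$ be the Mabuchi energy and Aubin's functional on the space
$\mathcal H_\om$ of K\"ahler potentials (see Section 4). One calls $\nu$
\emph{proper} if $\nu\geq aJ+b$ for some constants $a>0$ and $b$.

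\begin{theorem}[Paul \cite{paul2021}]\label{main}
For every polarized manifold $(X,L)$ and every $h$ as above:
\begin{itemize}
\item $\nu$ is proper on $\mathcal H_\om$ exactly when $(X,L)$ is
asymptotically stable;
\item $\nu$ is bounded below on $\mathcal H_\om$ exactly when $(X,L)$ is
asymptotically semistable.
\end{itemize}
\end{theorem}

Paul combines this with the work of Chen and Cheng \cite{chencheng} to
characterize, when $\operatorname{Aut}(X,L)$ is finite, the existence of a
constant scalar curvature metric in $c_1(L)$.

\subsection{Discussion}
The difficulty in Theorem \ref{main} is an exact formula for $\nu$ on the
Bergman metrics in terms of $R$ and $\Delta$, which is (\ref{semi}) below. In
\cite{paul2021} the formula is imported from \cite{paul2012}, where it is
proved for an inexplicit norm by means of jet bundles and Bott--Chern forms.
That norm is then identified using the universal family of hypersurfaces. The
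statement about properness requires in addition the formula of Philippon and
Soul\'e for $\|\sigma\cdot R\|_0$ \cite{philippon,soule}, and Tian's
$\alpha$-invariant. The closest alternative is due to Kapadia \cite{kapadia}.
He derives the formula for $\nu$, with an explicit norm of Mahler type, from
the theory of metrized Deligne pairings, building on Zhang \cite{zhang} and
Phong--Sturm \cite{phongsturm}.

We use none of these results. We differentiate $\log\|\sigma\cdot R\|_0$ and
$\log\|\sigma\cdot\Delta\|_0$, by the same computation for both, and arrive
directly at the integrand that defines $\nu$. Jensen's inequality and Green's
formula take the place of the $\alpha$-invariant. Beyond textbook material,
two inputs are quoted: the existence and degrees of $R$ and $\Delta$, and the
leading term of the Bergman kernel. Paul's proof also uses both, citing the
second in Tian's original form.

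Several ideas come from earlier work. Lemma \ref{heat} is a Gaussian,
infinitesimal version of the Philippon--Soul\'e formula for a hypersurface.
Passing from $X$ to such a hypersurface is a feature of
\cite{zhang,paul2012,kapadia}, and Gaussian integrals of $R$ and $\Delta$
occur in \cite{paul2019} as local zeta functions. Proposition \ref{push}(i) is
the Cayley trick together with biduality \cite{gkz}. Integration along both
projections of an incidence variety is the method of Shub and Smale
\cite{shubsmale}. That curvature measures the abundance of tangent linear
spaces is a theme of complex integral geometry \cite{griffiths,shifrin}.
Finally, the passage from Bergman metrics to all of $\mathcal H_\om$ follows
\cite{paul2021}.

Section 2 computes the variation of the Mahler measure of any irreducible
polynomial. Section 3 evaluates the answer for $R$ and $\Delta$. Section 4
deduces Theorem \ref{main}.

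\section{Variation of the Mahler Measure}

Let $P$ be an irreducible homogeneous polynomial on $\C^\ell$ with zero set
$Z$. Let $\vol_Z$ be the Euclidean volume on the regular part of $Z$, where
$dP\neq0$. Define a Gaussian and a measure on $Z$ by
\[
\gamma(y)=\pi^{-\ell}e^{-|y|^2},\qquad \eta=\pi\gamma\,\vol_Z .
\]

\begin{lemma}\label{heat}
Let $b_1,\dots,b_\ell$ be real and
$P_t(y)=P(e^{tb_1/2}y_1,\dots,e^{tb_\ell/2}y_\ell)$. Then
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\log\|P_t\|_0^2
=\int_Z\frac{\sum_jb_j|\dl_jP|^2}{\sum_j|\dl_jP|^2}\,d\eta .
\end{equation}
In particular $\eta(Z)=\deg P$.
\end{lemma}

\begin{proof}
In polar coordinates one sees that $\log\|P_t\|_0^2$ differs by a constant
independent of $t$ from
\[
\int_{\C^\ell}\log|P_t|^2\,\gamma=\int_{\C^\ell}\log|P|^2\,\gamma_t,
\qquad
\gamma_t=\prod_j\frac{e^{-tb_j}}{\pi}\exp\big(-e^{-tb_j}|y_j|^2\big).
\]
The function $\log|P|$ is integrable on the sphere and grows logarithmically
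along rays, so we may differentiate under the integral. The Gaussians satisfy
the heat equation
\[
\dot\gamma_0=\sum_jb_j(|y_j|^2-1)\gamma=\sum_jb_j\,\dl_j\dlb_j\gamma .
\]
For a test function $\chi$, the Poincar\'e--Lelong formula applied to the form
$\chi\prod_{i\neq j}\frac{\sqrt{-1}}{2}dy_i\wedge d\bar y_i$ gives
\[
\int_{\C^\ell}\log|P|^2\,\dl_j\dlb_j\chi
=\pi\int_Z\chi\,\frac{|\dl_jP|^2}{\sum_i|\dl_iP|^2}\,d\vol_Z ,
\]
because the fraction is the factor by which forgetting $y_j$ multiplies volume
on $\ker dP$. This remains true for $\chi=\gamma$. Indeed, take
$\chi=\chi_0(|y|/s)\gamma$ with $\chi_0$ a nonincreasing cutoff and let
$s\to\infty$, using dominated convergence on the left and monotone convergence
on the right. Multiplying by $b_j$ and summing proves (\ref{variation}). For
the last assertion take every $b_j=1$.
\end{proof}

\section{Resultants and Hyperdiscriminants of Projective Varieties}

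In this section $X\subset\cpn$ is any smooth connected variety of dimension
$n$ and degree $d\geq2$, and $\om_X$ is the restriction of
$\om_{FS}=\frac{\sqrt{-1}}{2\pi}\dl\dlb\log|x|^2$. The scalar curvature of a
form $\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}dz_i\wedge d\bar z_j$ is
$-\sum g^{i\bar j}\dl_i\dlb_j\log\det(g_{p\bar s})$. We use the same letter
for a point $x\in X$ and a vector representing it, and write
$\widehat T_x\subset\C^{N+1}$ for the $(n+1)$-dimensional tangent space to the
cone over $X$.

\subsection{The two polynomials}
Let $r=n+1$ or $r=n$. Give the space $\mathbb M$ of $r\times(N+1)$ matrices
its standard Hermitian metric, and set
\begin{equation}\label{Z}
Z=\big\{A\in\mathbb M\ \big|\ Ax=0\text{ and }
\rank(A|_{\widehat T_x})<r\text{ for some }x\in X\big\}.
\end{equation}
For $r=n+1$ the rank condition follows from $Ax=0$, so $Z$ consists of the
systems of $n+1$ linear forms with a common zero on $X$. For $r=n$ it consists
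of the systems of $n$ linear forms with a degenerate common zero on $X$.

We quote the following classical facts (\cite[Chapter 3, \S2]{gkz},
\cite[Theorem 1.1]{sturmfels}). In both cases $Z$ is an irreducible
hypersurface. Its irreducible equation $P$ is by definition the
\textbf{resultant} $R$ if $r=n+1$, and the \textbf{hyperdiscriminant} $\Delta$
if $r=n$. Their degrees in the entries of $A$ are
\[
\deg R=(n+1)d,\qquad \deg\Delta=n(2d+2g-2),
\]
where $g$ is the genus of a general linear curve section of $X$. By
adjunction, $2g-2=(n-1)d-\frac1n\int_X\Scal(\om_X)\om_X^n$. Thus in both cases
\begin{equation}\label{degree}
\deg P=\int_X\rho_P\,\om_X^n,\qquad
\rho_R:=n+1,\quad \rho_\Delta:=n(n+1)-\Scal(\om_X).
\end{equation}

\subsection{The Gaussian measure on $Z$}
The next proposition is the heart of the proof. It says that
$\eta(Z)=\int_X\rho_P\,\om_X^n$ holds point by point over $X$.

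\begin{proposition}\label{push}
Let $P=R$ or $\Delta$. For $\eta$-almost every $A\in Z$ the point $x=x(A)$ in
\emph{(\ref{Z})} is unique. Moreover:
\begin{enumerate}
\item[(i)] for almost every $A$ there is $\lambda\in\C^r\setminus\{0\}$ with
$\dl P/\dl A_{ij}=\lambda_ix_j$;
\item[(ii)] the map $A\mapsto x(A)$ pushes $\eta$ forward to
$\rho_P\,\om_X^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the incidence variety
\[
Y=\{(x,A)\in X\times\mathbb M\ |\ Ax=0,\ \rank(A|_{\widehat T_x})=r-1\}.
\]
Fix $x_0\in X$. After a unitary change of coordinates, $X$ is parametrized
near $x_0$ by $[1:z:f(z)]$, where $z\in\C^n$, $f(0)=0$ and $f'(0)=0$. Split
$A=(a,B,C)$ into blocks of $1$, $n$ and $N-n$ columns. Then $Y$ is given by
\begin{equation}\label{local}
a+Bz+Cf(z)=0,\qquad \rank\big(B+Cf'(z)\big)=r-1 .
\end{equation}
So $Y$ is freely parametrized by $z$, by $C$, and by the $r\times n$ matrix
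$B+Cf'(z)$ of rank $r-1$. Hence $Y$ is a manifold of dimension
$\dim\mathbb M-1=\dim Z$, and $Y\to X$ is a submersion. The same
parametrization shows that the pairs $(x,A)$ of rank less than $r-1$ form a
variety of smaller dimension.

\smallskip
\emph{Uniqueness and} (i). Discard three null sets from $Z$: its singular
locus, the image of the pairs of smaller rank, and the critical values of
$Y\to Z$ (Sard's theorem). Let $A$ be a remaining point and let $x$ be as in
(\ref{Z}). Then $(x,A)\in Y$, and $T_{(x,A)}Y$ maps onto $T_AZ$. Choose a row
vector $\lambda\neq0$ with $\lambda A\widehat T_x=0$. Differentiating $Ax=0$
along $Y$ gives
\[
\lambda\dot Ax=-\lambda A\dot x=0 .
\]
The nonzero linear form $\dot A\mapsto\lambda\dot Ax$ therefore vanishes on
$T_AZ$, and it equals $dP(A)$ after rescaling $\lambda$. This proves (i). It
also shows that $dP(A)$ determines the point $x$, which is thus unique.

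\smallskip
\emph{Proof of} (ii). Almost every point of $Z$ has exactly one preimage in
$Y$. By the area formula we may therefore pull $\eta$ back to $Y$, and the
required pushforward is its integral along the fibers of $Y\to X$. We compute
this at $x_0$, where the fiber is
\[
Y_0=\{(0,B,C)\ |\ \rank B=r-1\}\subset\mathbb M .
\]
Write $Q=f''(0)$, a symmetric bilinear map with components
$Q_{ij}\in\C^{N-n}$. When $r=n$, choose a unit row $\lambda$ and a unit column
$\xi$ with $\lambda B=0$ and $B\xi=0$. The tangent space at $B$ to the
matrices of rank $n-1$ is then $\{\lambda\dot B\xi=0\}$. So the linearization
of (\ref{local}) at a point of $Y_0$ is
\begin{equation}\label{linear}
\dot a=-B\dot z\qquad\text{and, if }r=n,\qquad
\lambda\dot B\xi=-\lambda CQ(\dot z,\xi).
\end{equation}
The left hand sides are orthonormal coordinates on the normal space of $Y_0$
in $\mathbb M$. Let $D$ be the linear map taking $\dot z$ to the right hand
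sides. It follows that along $Y_0$ the pullback of $\vol_Z$ is
$\det(D^*D)\,\vol_{Y_0}\wedge\vol_z$, where $\vol_z$ is the Euclidean volume
form in $z$. Since $\om_X^n=n!\,\pi^{-n}\vol_z$ at $x_0$, the density of the
pushforward with respect to $\om_X^n$ at $x_0$ is
\begin{equation}\label{density}
\frac{\pi^{n+1}}{n!}\int_{Y_0}\det(D^*D)\,\gamma\,d\vol_{Y_0}.
\end{equation}

If $r=n+1$, then $\det(D^*D)=\det(B^*B)$, and (\ref{density}) does not depend
on $x_0$.

If $r=n$, then $D:\xi^\perp\oplus\C\xi\to\operatorname{im}B\oplus\C$ is block
triangular, so
\[
\det(D^*D)=\det(B^*B|_{\xi^\perp})\ |\lambda CQ(\xi,\xi)|^2 .
\]
The Gaussian mean of the last factor over $C$ is $|Q(\xi,\xi)|^2$. It remains
to integrate over $B$ against
$\det(B^*B|_{\xi^\perp})e^{-|B|^2}d\vol(B)$. This measure does not depend on
$x_0$, and it is finite because the singular matrices form an algebraic cone.
It is invariant under $B\mapsto Bu$ for $u\in U(n)$, so the line $\C\xi$ is
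uniformly distributed. The mean of $|Q(\xi,\xi)|^2$ over the unit sphere is
$\frac{2}{n(n+1)}\sum_{i,j}|Q_{ij}|^2$. Hence (\ref{density}) is a fixed
multiple of $\sum_{i,j}|Q_{ij}|^2$.

This sum is $\rho_\Delta(x_0)$, by the Gauss equation. Explicitly, $\om_X$ has
the potential
\[
\phi=\log(1+|z|^2+|f|^2)
=|z|^2-\tfrac12|z|^4+\tfrac14|Q(z,z)|^2+O(|z|^5),
\]
and therefore
\[
\Scal(\om_X)(x_0)=-\sum_{i,j}\phi_{i\bar ij\bar j}(0)
=n(n+1)-\sum_{i,j}|Q_{ij}|^2 .
\]

In both cases, then, the pushforward is $c\,\rho_P\,\om_X^n$ for a constant
$c$. Its mass is $\deg P$ by Lemma \ref{heat}, so $c=1$ by (\ref{degree}).
\end{proof}

\begin{example}
For a curve and $P=\Delta$ the constant is easy to check directly. Here
$Y_0=\{(0,0,C)\}$ and $\det(D^*D)=|Cf''(0)|^2$, so (\ref{density}) equals
$|f''(0)|^2=2-\Scal(\om_X)(x_0)$. The total mass is $2d+2g-2$, the degree of
the dual variety.
\end{example}

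\begin{corollary}\label{derivative}
Let $H$ be a Hermitian matrix. Put $\sigma_t=e^{tH/2}$,
$\psi_t(x)=\log(|\sigma_tx|^2/|x|^2)$ and $\om_t=(\sigma_t^*\om_{FS})|_X$.
Then
\begin{align*}
\frac{d}{dt}\log\|\sigma_t\cdot R\|_0^2
&=(n+1)\int_X\dot\psi_t\,\om_t^n,\\
\frac{d}{dt}\log\|\sigma_t\cdot\Delta\|_0^2
&=\int_X\dot\psi_t\,\big(n(n+1)-\Scal(\om_t)\big)\,\om_t^n .
\end{align*}
\end{corollary}

\begin{proof}
By (\ref{Z}), $\sigma_t\cdot R$ and $\sigma_t\cdot\Delta$ are the resultant
and hyperdiscriminant of $\sigma_tX$. Also
$\dot\psi_t=\dot\psi_0\circ\sigma_t$. So it suffices to treat $t=0$. Choose
unitary coordinates in which $H=\operatorname{diag}(b_0,\dots,b_N)$, and apply
Lemma \ref{heat} with weight $b_j$ on the variable $A_{ij}$. By Proposition
\ref{push}(i), the integrand in (\ref{variation}) is
\[
\frac{\sum_{i,j}b_j|\lambda_ix_j|^2}{\sum_{i,j}|\lambda_ix_j|^2}
=\frac{\sum_jb_j|x_j|^2}{|x|^2}=\dot\psi_0(x(A)).
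\]
By Proposition \ref{push}(ii), its integral is
$\int_X\dot\psi_0\,\rho_P\,\om_X^n$.
\end{proof}

\section{Asymptotic Stability and Bounds for the Mabuchi Energy}

We return to $(X,L,h)$. Let $\mu$ be the average of $\Scal(\om)$, and let
\[
\mathcal H_\om=\Big\{\vp\in C^\infty(X,\mathbb R)\ \Big|\
\om_\vp:=\om+\tfrac{\sqrt{-1}}{2\pi}\dl\dlb\vp>0\Big\}.
\]
The Mabuchi energy $\nu$ and the Monge--Amp\`ere energy $E$ vanish at $\vp=0$,
and along any smooth path in $\mathcal H_\om$ they satisfy
\begin{equation}\label{energies}
\begin{split}
\frac{d}{dt}\nu(\vp_t)
&=-\frac1V\int_X\dot\vp_t\,(\Scal(\om_{\vp_t})-\mu)\,\om_{\vp_t}^n,\\
\frac{d}{dt}E(\vp_t)&=\frac1V\int_X\dot\vp_t\,\om_{\vp_t}^n .
\end{split}
\end{equation}
Aubin's functional is $J(\vp)=\frac1V\int_X\vp\,\om^n-E(\vp)$. It is
nonnegative, and both $\nu$ and $J$ are unchanged when a constant is added to
$\vp$ (see \cite{mabuchi,tianbook}). Integrating (\ref{energies}) along
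$t\vp$ shows that all three functionals are continuous in the $C^\infty$
topology.

Let $S_0,\dots,S_N$ be the basis of $H^0(X,L^k)$ that defines the embedding.
A common scalar factor does not affect the embedding, so we take the basis
orthonormal for $\frac1V\int_X|S|^2_{h^k}\om^n$. The \emph{Bergman potentials}
of level $k$ are
\[
\vp_{k,\sigma}=\frac1k\log\sum_i\Big|\sum_j\sigma_{ij}S_j\Big|^2_{h^k},
\qquad\sigma\in G .
\]
They lie in $\mathcal H_\om$, since
$k\om_{\vp_{k,\sigma}}=(\sigma^*\om_{FS})|_X$. Write $\beta_k=\vp_{k,I}$. We
quote Tian's theorem \cite{tianberg} in its smooth form.

\begin{theorem}[\cite{catlin}, {\cite[Theorem 1]{zelditch}}]\label{bergman}
For any positively curved $h$, the functions $k^{-n}\sum_i|S_i|^2_{h^k}$
converge in $C^\infty$ to a positive constant as $k\to\infty$.
\end{theorem}

Thus $\beta_k\to0$ in $C^\infty$, and so
\begin{equation}\label{base}
\nu(\beta_k)\to0,\qquad E(\beta_k)\to0 .
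\end{equation}
Given $\vp\in\mathcal H_\om$, apply the theorem also to $he^{-\vp}$. An
orthonormal basis for this metric is obtained from $(S_i)$ by a scalar
multiple of some $\sigma_k\in G$. Hence $\vp_{k,\sigma_k}+c_k\to\vp$ in
$C^\infty$ for suitable constants $c_k$, and so
\begin{equation}\label{approx}
\nu(\vp_{k,\sigma_k})\to\nu(\vp),\qquad J(\vp_{k,\sigma_k})\to J(\vp).
\end{equation}

From now on $k$ is large enough that $L^k$ is very ample and $d\geq2$. By
(\ref{degree}),
\[
\deg R=(n+1)d,\qquad \deg\Delta=\delta_kd,\qquad
\delta_k:=n(n+1)-\frac{\mu}{k}.
\]

\begin{proposition}\label{exact}
For every $\sigma\in G$, with $\vp=\vp_{k,\sigma}$,
\begin{align*}
\log\|\sigma\cdot R\|_0^2&=k\deg R\,\big(E(\vp)-E(\beta_k)\big),\\
\log\|\sigma\cdot\Delta\|_0^2&=k\deg\Delta\,\big(E(\vp)-E(\beta_k)\big)
+d\,\big(\nu(\vp)-\nu(\beta_k)\big).
\end{align*}
\end{proposition}

\begin{proof}
Multiplying $\sigma$ on the left by a unitary matrix changes neither side. So
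we may assume $\sigma=e^{H/2}$ with $H$ Hermitian and traceless. In the
notation of Corollary \ref{derivative}, put
$\vp_t=\vp_{k,\sigma_t}=\beta_k+\psi_t/k$. Since $\om_t=k\om_{\vp_t}$,
\begin{gather*}
\dot\psi_t\,\om_t^n=\frac{kd}{V}\,\dot\vp_t\,\om_{\vp_t}^n,\\
n(n+1)-\Scal(\om_t)=\delta_k-\frac1k\big(\Scal(\om_{\vp_t})-\mu\big).
\end{gather*}
By Corollary \ref{derivative} and (\ref{energies}), the two sides of each
identity have the same derivative along $\sigma_t$. Both vanish at $t=0$.
\end{proof}

The next lemma replaces the estimate of Tian that is proved in
\cite{paul2021} with the $\alpha$-invariant.

\begin{lemma}\label{norm}
There is $C_0$, depending only on $\om$, such that for all $k$ and $\sigma$,
\[
0\leq\frac1k\log\|\sigma\|^2-\frac1V\int_X\vp_{k,\sigma}\,\om^n\leq C_0 .
\]
\end{lemma}

\begin{proof}
Let $\vp=\vp_{k,\sigma}$. Orthonormality gives
$\|\sigma\|^2=\frac1V\int_Xe^{k\vp}\om^n$. Hence, by Jensen's inequality,
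\[
\frac1V\int_X\vp\,\om^n\leq\frac1k\log\|\sigma\|^2\leq\sup_X\vp .
\]
The Laplacian of $\vp$ is at least $-n$, and the Green function of $\om$ is
bounded below. So Green's formula gives
$\sup_X\vp\leq\frac1V\int_X\vp\,\om^n+C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vp=\vp_{k,\sigma}$. Eliminating $E$ from Proposition \ref{exact} gives
\begin{equation}\label{semi}
\log\frac{\|\sigma\cdot w\|_0^2}{\|\sigma\cdot v\|_0^2}
=(n+1)d^2\big(\nu(\vp)-\nu(\beta_k)\big).
\end{equation}
Here $d^2=V^2k^{2n}$, and $\nu(\beta_k)$ is bounded by (\ref{base}). So
asymptotic semistability says precisely that $\nu(\vp_{k,\sigma})$ has a lower
bound independent of $\sigma$ and of the large integer $k$. By (\ref{approx}),
this is equivalent to a lower bound on $\mathcal H_\om$.

For the pair $(v_m,w_m)$ we have by definition
\[
\log\frac{\|\sigma\cdot w_m\|_0^2}{\|\sigma\cdot v_m\|_0^2}
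=km\log\frac{\|\sigma\cdot w\|_0^2}{\|\sigma\cdot v\|_0^2}
-\Big(q\log\|\sigma\|^2-\deg\Delta\,\log\|\sigma\cdot R\|_0^2\Big).
\]
By Proposition \ref{exact}, Lemma \ref{norm} and (\ref{base}), the term in
parentheses is
\[
kq\Big(\frac1k\log\|\sigma\|^2-E(\vp)+E(\beta_k)\Big)
=kq\big(J(\vp)+O(1)\big).
\]
Here and below $O(1)$ is bounded independently of $k$ and $\sigma$, for fixed
$h$ and $m$. Using (\ref{semi}) and $q=(n+1)d^2\delta_k$, we obtain
\[
\log\frac{\|\sigma\cdot w_m\|_0^2}{\|\sigma\cdot v_m\|_0^2}
=(n+1)V^2k^{2n+1}\big(m\,\nu(\vp)-\delta_kJ(\vp)+O(1)\big).
\]
Therefore $(X,L)$ is asymptotically stable if and only if there are $m$ and
$C$ with
\begin{equation}\label{stable}
m\,\nu(\vp_{k,\sigma})\geq\delta_kJ(\vp_{k,\sigma})-C
\qquad\text{for all large $k$ and all $\sigma\in G$.}
\end{equation}
Recall that $J\geq0$, and note that $1\leq\delta_k\leq n(n+1)+1$ for large
$k$. If (\ref{stable}) holds, then (\ref{approx}) gives $m\nu\geq J-C$ on
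$\mathcal H_\om$, so $\nu$ is proper. Conversely, if $\nu\geq aJ+b$ with
$a>0$, then (\ref{stable}) holds for any integer $m\geq(n(n+1)+1)/a$, with
$C=m|b|$.
\end{proof}

\end{document}
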